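\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\p}{\partial}

\title[Magnetized anomalies and an energy identity]{On the unique recovery of magnetized anomalies by an energy identity}
\author{Claude}
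\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding small magnetized anomalies in the shell of the Earth from the normal component of the low-frequency magnetic field on a surface above it. We give a short proof of the uniqueness theorems of Deng, Li and Liu for the locations of several anomalies and the permeability of a single one. The proof rests on one $L^2$ estimate and one energy identity, and it requires no expansion in the size of the anomalies. It also determines the number of anomalies and all of their permeabilities.
\end{abstract}

\section{Introduction}

Currents in the core of the Earth sustain a magnetic field, which is distorted by any buried body whose permeability differs from that of its surroundings. Deng, Li and Liu \cite{DLL} formulated the detection of such bodies as an inverse problem for the Maxwell system and obtained two uniqueness theorems for it. Our purpose is to give a simpler proof of these theorems. We begin with their model, in units for which $\varepsilon_0=\mu_0=1$.

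The core and the Earth are bounded $C^2$ domains $\Sigma_c\Subset\Sigma$ in $\RR^3$, and the shell is $\Sigma_s:=\Sigma\setminus\overline{\Sigma_c}$. Both domains have connected exteriors, and that of $\Sigma$ is simply connected. The anomalies are
\begin{equation}\label{eq:D}
D_l=\delta\Omega+\Bz_l,\qquad l=1,\ldots,l_0,
\end{equation}
where $\Omega$ is a simply connected Lipschitz domain, scaled to lie in the unit ball $B(0,1)$. They are small and well separated: for some $r>0$,
\begin{equation}\label{eq:sep}
\mbox{the balls $B(\Bz_l,r)$ are pairwise disjoint subsets of $\Sigma_s$, and }6\delta<r.
\end{equation}
The permittivity $\varepsilon$ and the permeability $\mu$ are real $L^\infty$ functions with positive lower bounds. We have $\varepsilon=1$ outside $\Sigma$, and $\mu=1$ outside the core and the anomalies. In $D_l$ the permeability is a constant $\mu_l\neq1$ and the conductivity is a constant $\sigma_l\geq0$. Put $\sigma:=\sum_l\sigma_l\chi(D_l)$, where $\chi$ is the characteristic function.

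At a frequency $\omega>0$, the fields $\bE,\bH\in H_{loc}(\mathrm{curl},\RR^3)$ satisfy
\begin{equation}\label{eq:max}
\begin{cases}
\nabla\times\bH=(\sigma-i\omega\varepsilon)\bE+\bJ,\quad \nabla\times\bE=i\omega\mu\bH,\quad \nabla\cdot\bJ=i\omega\rho &\mbox{in }\RR^3,\smallskip\\
\bH\times\Bx-|\Bx|\bE\to0 &\mbox{as }|\Bx|\to\infty.
\end{cases}
\end{equation}
Here $\bJ$ and $\rho$ are the current and the charge of the core. They are square integrable and vanish outside $\Sigma_c$. In \cite{DLL} one has $\bJ=\sigma_c(\bE+\mu\mathbf{v}\times\bH)\chi(\Sigma_c)$, with $\mathbf{v}$ the fluid velocity, and the third equation follows from the Gauss law $\nabla\cdot(\varepsilon\bE)=\rho$ near the core. As in \cite[Section 3]{DLL} and \cite{CDGLL}, the motional term acts only in the core.

Nothing about the core is supposed to be known. The expansions in \cite{DLL} treat its fields as $\Ocal(1)$ when $\omega\to0$, and we make this convention explicit in the form
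\begin{equation}\label{eq:bdd}
\|\bJ\|_{L^2(\Sigma_c)}+\|\rho\|_{L^2(\Sigma_c)}=\Ocal(1)\quad\mbox{as }\omega\to0.
\end{equation}
It holds, for example, if the temporal Fourier integrals that define $\bE$, $\bH$ and $\rho$ converge absolutely in $L^2(\Sigma_c)$.

The field is measured on a surface $\Gamma$ with unit normal $\nu$. As in the sequel \cite{DLL2}, $\Gamma$ is a nonempty open patch of a connected, closed, analytic surface $\widetilde\Gamma$ that encloses $\overline\Sigma$. Remark~\ref{rem:Gamma} explains why a condition of this kind is necessary. The inverse problem is
\begin{equation}\label{eq:ip}
\nu\cdot\bH(\Bx;\omega)\big|_{\Bx\in\Gamma,\ \omega\to0}\longrightarrow\{(\Bz_l,\mu_l)\}_{l=1}^{l_0}.
\end{equation}
For sufficiently small $\delta$, Theorem 4.1 of \cite{DLL} asserts that nonzero data determine $\Bz_1$ and $\mu_1$ if $l_0=1$ and $\sigma_1\neq0$. Theorem 4.2 there asserts that they determine all the $\Bz_l$ for any given $l_0$. The recovery of several permeabilities is left open in \cite[Remark 4.1]{DLL}.

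The proof in \cite{DLL} solves coupled boundary integral equations on all the interfaces and expands the solution first in $\omega$ and then in $\delta$. It then compares spherical harmonics and poles, following the theory of small inclusions \cite{AK,CMV}, under the assumption that certain polarization tensors are nonsingular. The same strategy is used in the later work on a magnetohydrodynamic model \cite{DLL2}, on varying anomalies \cite{DLT} and on numerical reconstruction \cite{CDGLL}.

We use the classical volume integral equations instead (see \cite{CDS}). Their static part is an orthogonal projection, as is well known in magnetostatics (see \cite{FP}). One estimate then controls both fields and gives the limit $\omega\to0$, without recourse to a general low-frequency theory such as \cite{OP}. Uniqueness follows by applying an energy identity in a small ball around each anomaly. This identity is not new. It is the monotonicity identity of the inverse conductivity problem, found in Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ik}; see also \cite[Lemma 3.1]{HU}. That one measurement distinguishes disjoint inclusions is likewise familiar in that subject (cf.\ \cite{FI}). Our contribution is to show that these tools suffice for \eqref{eq:ip}.

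Section 2 treats the low-frequency limit. Sections 3.1 and 3.2 complete the proof of the main result, Theorem~\ref{th:multi}, which contains both theorems of \cite{DLL}. Section 3.3 is a supplement that makes the smallness condition on $\delta$ uniform.

\section{Integral representation and the steady part of $\bH$}

In this section $\|\cdot\|$ is the norm of $L^2(\Sigma)$, and all constants are independent of $\omega\in(0,1]$.

\subsection{Volume potentials}

Let $\Vcal_\omega$ be convolution with $e^{i\omega|\Bx|}/(4\pi|\Bx|)$, and set $\Pi:=-\nabla\nabla\cdot\Vcal_0$. The Fourier multiplier of $\Pi$ is $\xi\xi^T/|\xi|^2$, so $\Pi$ is the orthogonal projection of $L^2(\RR^3)^3$ onto the curl-free fields.

The kernel of $\Vcal_\omega-\Vcal_0$ is $\frac{i\omega}{4\pi}\int_0^1e^{i\omega t|\Bx|}dt$. Its first and second derivatives are bounded by $C\omega^2(1+|\Bx|^{-1})$, which is locally integrable. By Young's inequality,
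\begin{equation}\label{eq:V}
\Vcal_\omega=\Ocal(1),\qquad \nabla\Vcal_\omega=\nabla\Vcal_0+\Ocal(\omega^2),\qquad (\omega^2+\nabla\nabla\cdot)\Vcal_\omega=-\Pi+\Ocal(\omega^2),
\end{equation}
as bounded operators from $L^2(\Sigma)$ to $L^2(B)$, for every ball $B$.

\begin{lem}\label{le:static}
Let $a\in L^\infty(\RR^3)$ satisfy $\Re a\geq c>0$, $\Im a\geq0$, and $a=1$ outside $\Sigma$. If $u,f\in L^2(\Sigma)^3$ and $u+\Pi[(a-1)u]=f$ in $\Sigma$, then
\[
\big\||a|^{1/2}u\big\|\leq C\big\||a|^{1/2}f\big\|,
\]
where $C$ depends only on $c$.
\end{lem}

\begin{proof}
Put $g:=\Pi[(a-1)u]$. Since $\Pi$ is an orthogonal projection, $\int_{\RR^3}|g|^2=\int_\Sigma(a-1)u\cdot\bar g$. Substituting $u=f-g$ gives
\[
\int_{\RR^3}a|g|^2=\int_\Sigma(a-1)f\cdot\bar g .
\]
Now $|a|\leq\Re a+\Im a$ and $|a-1|\leq(1+c^{-1})|a|$. Hence $\int_\Sigma|a||g|^2\leq C\int_\Sigma|a||f||g|$. The Cauchy--Schwarz inequality gives the estimate for $g$, and therefore for $u=f-g$.
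\end{proof}

\subsection{Representation of the fields and passage to the limit}

Define
\[
\gamma:=\varepsilon+i\sigma/\omega,\qquad \bP:=(\gamma-1)\bE,\qquad \bM:=(\mu-1)\bH .
\]

\begin{lem}\label{le:rep}
Every solution of \eqref{eq:max} satisfies, in $\RR^3$,
\begin{align}
\bE&=(\omega^2+\nabla\nabla\cdot)\Vcal_\omega[\bP]+i\omega\nabla\times\Vcal_\omega[\bM]+i\omega\Vcal_\omega[\bJ]-\nabla\Vcal_\omega[\rho],\label{eq:repE}\\
\bH&=(\omega^2+\nabla\nabla\cdot)\Vcal_\omega[\bM]+\nabla\times\Vcal_\omega[\bJ-i\omega\bP].\label{eq:repH}
\end{align}
\end{lem}

\begin{proof}
The equations read $\nabla\times\bH=-i\omega(\bE+\bP)+\bJ$ and $\nabla\times\bE=i\omega(\bH+\bM)$. Their divergences give $\nabla\cdot(\bE+\bP)=\rho$ and $\nabla\cdot(\bH+\bM)=0$. Since $-\Delta=\nabla\times\nabla\times{}-\nabla\nabla\cdot{}$, we obtain
\begin{align*}
-(\Delta+\omega^2)\bE&=(\omega^2+\nabla\nabla\cdot)\bP+i\omega\nabla\times\bM+i\omega\bJ-\nabla\rho,\\
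-(\Delta+\omega^2)\bH&=(\omega^2+\nabla\nabla\cdot)\bM+\nabla\times(\bJ-i\omega\bP).
\end{align*}
The right-hand sides are compactly supported distributions. The Cartesian components of a Silver--M\"uller field satisfy the Sommerfeld condition, and an entire solution of the Helmholtz equation satisfying that condition is zero \cite[Chapters 2 and 6]{CK}. So each field is $\Vcal_\omega$ applied to its right-hand side.
\end{proof}

\begin{thm}\label{th:steady}
Suppose that \eqref{eq:max} and \eqref{eq:bdd} hold along a sequence $\omega\to0$. Along a subsequence, $\bJ$ has a weak limit $\bJ^{(0)}$, and $\bH$ converges weakly in $L^2_{loc}$ and pointwise outside $\overline\Sigma$ to a field with
\begin{equation}\label{eq:H0}
\bH^{(0)}=\nabla\times\Vcal_0[\bJ^{(0)}]-\Pi[(\mu-1)\bH^{(0)}].
\end{equation}
In particular,
\begin{equation}\label{eq:static}
\nabla\times\bH^{(0)}=0\quad\mbox{and}\quad\nabla\cdot(\mu\bH^{(0)})=0\quad\mbox{in }\RR^3\setminus\overline{\Sigma_c},\qquad \bH^{(0)}=\Ocal(|\Bx|^{-2}).
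\end{equation}
\end{thm}

\begin{proof}
Set $X:=\||\omega\gamma|^{1/2}\bE\|$ and $Y:=\|\bH\|$. As $|\omega\gamma|\leq C$, we have $\|\omega\bP\|\leq CX$ and $\|\bM\|\leq CY$. By \eqref{eq:V}--\eqref{eq:repH},
\[
\|\bE+\Pi[\bP]\|\leq C(1+\omega X+\omega Y),\qquad \|\bH+\Pi[\bM]\|\leq C(1+X+\omega^2Y).
\]
Apply Lemma~\ref{le:static} with $a=\gamma$ and multiply by $\omega^{1/2}$. Then apply it with $a=\mu$. This gives
\[
X\leq C(1+\omega X+\omega Y),\qquad Y\leq C(1+X+\omega^2Y).
\]
Hence $X$ and $Y$ are bounded for small $\omega$. In $L^2(\Sigma)$, therefore, $\omega\bE\to0$ and $\sigma\bE$ is bounded. Pass to a subsequence along which $\bJ$, $\bH$ and $\sigma\bE$ converge weakly in $L^2(\Sigma)$, and call the last limit $\bI$.

We claim that $\bI=0$. In the sense of distributions,
\[
\nabla\cdot(\sigma\bE)=i\omega\big(\nabla\cdot(\varepsilon\bE)-\rho\big)\to0\ \mbox{ in }\Sigma,\qquad
\nabla\times(\sigma\bE)=i\omega\sigma_l\mu_l\bH\to0\ \mbox{ in }D_l .
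\]
A curl-free $L^2$ field on a bounded, simply connected Lipschitz domain is the gradient of an $H^1$ function \cite[Chapter I, Theorem 2.9]{GR}. Extending these potentials, we find $\phi\in H_0^1(\Sigma)$ with $\bI=\nabla\phi$ in every $D_l$. Since $\bI$ is divergence-free and vanishes outside the anomalies, $\|\bI\|^2=\int_\Sigma\bI\cdot\nabla\bar\phi=0$.

It follows that $-i\omega\bP=\sigma\bE-i\omega(\varepsilon-1)\bE$ tends weakly to zero. By \eqref{eq:V}, the limit of \eqref{eq:repH} is \eqref{eq:H0}. The convergence is pointwise outside $\overline\Sigma$, because for such $\Bx$ the kernels converge uniformly on $\Sigma$. Finally, $\nabla\cdot\bJ^{(0)}=0$, so the curl and the divergence of \eqref{eq:H0} give $\nabla\times\bH^{(0)}=\bJ^{(0)}$ and $\nabla\cdot(\mu\bH^{(0)})=0$. The decay of $\bH^{(0)}$ follows from that of the kernels.
\end{proof}

\section{Unique recovery of the locations and permeabilities}

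Consider two configurations, $j=1,2$, that satisfy \eqref{eq:D}--\eqref{eq:bdd} with the same $\Sigma_c$, $\Sigma$, $\Omega$, $\delta$ and $r$. Denote their permeabilities by $\mu^{(j)}$, their magnetic fields by $\bH_j$, and the parameters of their anomalies by $\Bz_l^{(j)}$ and $\mu_l^{(j)}$, $1\leq l\leq l_0^{(j)}$. The other material parameters and the core sources may also differ. Throughout this section we assume that, along some sequence $\omega\to0$,
\begin{equation}\label{eq:data}
\nu\cdot\bH_1=\nu\cdot\bH_2\ \mbox{ on }\Gamma,\qquad \nu\cdot\bH_1\not\to0\ \mbox{ at some point of }\Gamma .
\end{equation}
This is the hypothesis $\nu\cdot\bH_1=\nu\cdot\bH_2\neq0$ of \cite{DLL}. There too, it is the steady part of the field that must be nonzero.

Pass to a subsequence along which the value at that point stays away from zero, and apply Theorem~\ref{th:steady} twice. We obtain fields $\bH_1^{(0)}$ and $\bH_2^{(0)}$ that satisfy \eqref{eq:static}, and whose normal components on $\Gamma$ are equal and not identically zero. Let $K$ be the union of all the closed balls $\overline B(\Bz_l^{(j)},\delta)$, and let $G:=\RR^3\setminus(\overline{\Sigma_c}\cup K)$.

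\begin{lem}\label{le:ucp}
We have $\bH_1^{(0)}=\bH_2^{(0)}$ in $G$, and this field does not vanish on any nonempty open subset of $G$.
\end{lem}

\begin{proof}
By \eqref{eq:sep}, each component of $K$ is one ball or the union of two balls that meet. Thus $G$ is connected. Both fields are curl-free and divergence-free in $G$, hence harmonic and analytic. Outside $\overline\Sigma$ their difference is $\nabla u$, where $u$ is harmonic, $\nabla u=\Ocal(|\Bx|^{-2})$ and, after subtracting a constant, $u=\Ocal(|\Bx|^{-1})$. The analytic function $\p_\nu u$ vanishes on $\Gamma$ and so on $\widetilde\Gamma$. Green's formula gives $\nabla u=0$ outside $\widetilde\Gamma$. Both claims now follow by analytic continuation in $G$.
\end{proof}

\begin{lem}\label{le:energy}
Let $B\subset\Sigma_s$ be a ball with $\p B\subset G$, and let $D\Subset B$ be open and nonempty. Suppose that $\mu^{(j)}=1+(k_j-1)\chi(D)$ in $B$, with constants $k_1,k_2>0$. Then $k_1=k_2$.
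\end{lem}

\begin{proof}
By symmetry, it suffices to rule out $k_1<k_2$. The field $\bW:=\bH_1^{(0)}-\bH_2^{(0)}$ is curl-free in $B$ and vanishes near $\p B$, so it is the gradient of a function in $H_0^1(B)$. The field $\mu^{(1)}\bH_1^{(0)}-\mu^{(2)}\bH_2^{(0)}$ is divergence-free and vanishes near $\p B$, so it is orthogonal to all gradients. By \eqref{eq:static},
\[
\int_B\mu^{(1)}\bW\cdot\overline{\bH_1^{(0)}}=0,\qquad
\int_B\big(\mu^{(1)}\bH_1^{(0)}-\mu^{(2)}\bH_2^{(0)}\big)\cdot\overline{\bH_2^{(0)}}=0 .
\]
Subtracting these equations yields
\begin{equation}\label{eq:energy}
\int_B\mu^{(1)}|\bW|^2+(k_2-k_1)\int_D|\bH_2^{(0)}|^2=0 .
\end{equation}
Thus $\bH_2^{(0)}=0$ in $D$, and consequently $\mu^{(2)}\bH_2^{(0)}=\bH_2^{(0)}$ in $B$. So $\bH_2^{(0)}$ is harmonic in $B$. As it vanishes in $D$, it vanishes in all of $B$, contrary to Lemma~\ref{le:ucp}.
\end{proof}

\subsection{Recovery of an individual anomaly}

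\begin{thm}\label{th:single}
For each $l$ there is exactly one $m$ such that $|\Bz_l^{(1)}-\Bz_m^{(2)}|\leq2\delta$. If $\Bz_l^{(1)}=\Bz_m^{(2)}$, then $\mu_l^{(1)}=\mu_m^{(2)}$.
\end{thm}

\begin{proof}
By \eqref{eq:sep} there is at most one such $m$. Suppose there is none. Take a ball $B$ about $\Bz_l^{(1)}$, of radius slightly larger than $\delta$, whose closure meets none of the other balls forming $K$. Lemma~\ref{le:energy} applies with $D=\delta\Omega+\Bz_l^{(1)}$, $k_1=\mu_l^{(1)}$ and $k_2=1$. It gives $\mu_l^{(1)}=1$, a contradiction.

If $\Bz_l^{(1)}=\Bz_m^{(2)}$, apply the lemma with $B=B(\Bz_l^{(1)},2\delta)$, the same $D$ and $k_1$, and $k_2=\mu_m^{(2)}$.
\end{proof}

\subsection{Recovery of all the anomalies}

Let $d>0$ be the least nonzero number among the distances $|\Bz_l^{(1)}-\Bz_m^{(2)}|$, with $d=\infty$ if there is none.

\begin{thm}\label{th:multi}
If \eqref{eq:data} holds, then $l_0^{(1)}=l_0^{(2)}$ and, after relabelling, $|\Bz_l^{(1)}-\Bz_l^{(2)}|\leq2\delta$ for all $l$. If $\delta$ is sufficiently small, namely $\delta<d/2$, then
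\[
\Bz_l^{(1)}=\Bz_l^{(2)}\quad\mbox{and}\quad\mu_l^{(1)}=\mu_l^{(2)}\qquad\mbox{for all }l .
\]
\end{thm}

\begin{proof}
Theorem~\ref{th:single}, applied in both directions, gives a bijection that pairs centres at distance at most $2\delta$. If $2\delta<d$, paired centres coincide, and the same theorem gives the equality of their permeabilities.
\end{proof}

\begin{rem}\label{rem:compare}
Theorems 4.1 and 4.2 of \cite{DLL} follow. Their proofs keep the centres fixed and equate the coefficients of $\delta^3$ as $\delta\to0$. Theorem~\ref{th:multi} needs the data for just one $\delta<\min\{r/6,d/2\}$. It assumes neither $\sigma_l\neq0$ nor the invertibility of a polarization tensor.

The proofs in \cite{DLL} also use that the steady background field $\bH_0^{(0)}$ is nonzero at the centres, and attribute this to the maximum principle. This is in fact an additional condition: the gradient of the harmonic function $x_3|\Bx|^{-3}-t(3x_3^2-|\Bx|^2)|\Bx|^{-5}$ vanishes at $(0,0,3t)$ for $t>0$. Theorem~\ref{th:multi} does not require it.
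\end{rem}

\begin{rem}\label{rem:Gamma}
We used only one property of $\Gamma$: a decaying, curl-free and divergence-free field outside $\overline\Sigma$ is determined by its normal component on $\Gamma$. This is the unique continuation invoked in \cite[Lemma 4.1]{DLL}, and our results hold for every surface that has it. An arbitrary open surface will not do. If the Earth and $\Omega$ are invariant under the reflection $R$ in the plane $x_3=0$, then $(R\bE(R\Bx),-R\bH(R\Bx))$ solves \eqref{eq:max} for the reflected configuration. The two magnetic fields have the same normal component on that plane.
\end{rem}

\subsection{A uniform smallness condition}

The threshold in Theorem~\ref{th:multi} depends on both sets of centres. We now remove its dependence on the second set when the background field does not vanish. As in \cite{DLL,CDGLL,Ha}, the position is read from the dipole and quadrupole moments. Here the moments are compared exactly, so that no remainder is left.

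Label the anomalies as in Theorem~\ref{th:multi}, fix $l$, and write $\Bz:=\Bz_l^{(1)}$. For $j=1,2$ define
\[
\kappa_j:=\mu_l^{(j)}-1,\qquad \bM_j:=\kappa_j\,\chi(\delta\Omega+\Bz_l^{(j)})\,\bH_j^{(0)},\qquad \bF_j:=\bH_j^{(0)}+\Pi[\bM_j].
\]
The field $\bF_j$ is the one produced by the core and the other anomalies. By \eqref{eq:static}, it is curl-free and divergence-free in $B(\Bz_l^{(j)},r)$.

\begin{thm}\label{th:uniform}
Suppose that $\mu_l^{(1)},\mu_l^{(2)}\in[\Lambda^{-1},\Lambda]$ and
\begin{equation}\label{eq:small}
18\Lambda^6\,\delta\sup_{B(\Bz,3\delta)}|\nabla\bF_1|<|\bF_1(\Bz)| .
\end{equation}
Then $\Bz_l^{(1)}=\Bz_l^{(2)}$ and $\mu_l^{(1)}=\mu_l^{(2)}$.
\end{thm}

\begin{proof}
The operator $\Pi$ commutes with translations and dilations. We may therefore take $\Bz=0$ and $\delta=1$, and normalize both fields so that $e:=\bF_1(0)$ has length one. Then $h:=\Bz_l^{(2)}$ satisfies $|h|\leq2$, and $\eta:=\sup_{B(0,3)}|\nabla\bF_1|<1/(18\Lambda^6)$. By Theorem~\ref{th:single}, it suffices to prove that $h=0$.

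The field $\bF_1-\bF_2$ is harmonic for $|\Bx|<4$. The field $\Pi[\bM_1-\bM_2]$ is harmonic for $|\Bx|>3$ and tends to zero at infinity. They agree on the overlap by Lemma~\ref{le:ucp}, so both vanish on these sets by Liouville's theorem. Hence $w:=\nabla\cdot\Vcal_0[\bM_1-\bM_2]$ has compact support. Testing $-\Delta w=\nabla\cdot(\bM_1-\bM_2)$ with a harmonic polynomial $\phi$ gives
\begin{equation}\label{eq:mom}
\int(\bM_1-\bM_2)\cdot\nabla\phi=0 .
\end{equation}

We now work in $L^2(\Omega)^3$, with Lebesgue measure normalized to total mass one. Set
\[
q_1:=\bM_1,\quad q_2:=\bM_2(\cdot+h),\quad f_1:=\bF_1,\quad f_2:=\bF_1(\cdot+h).
\]
Then $\|f_j-e\|\leq3\eta$ and $\|f_1-f_2\|\leq\eta|h|$. The operator $N:=\chi(\Omega)\Pi\chi(\Omega)$ satisfies $0\leq N\leq I$. Thus the operators $S_j:=(I+\kappa_jN)^{-1}$ commute, and $\Lambda^{-1}I\leq S_j\leq\Lambda I$. Since $\bF_1=\bF_2$ in $B(0,4)$, the definitions give $q_j=\kappa_jS_jf_j$. Therefore
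\begin{equation}\label{eq:q}
q:=q_1-q_2=\kappa_1S_1(f_1-f_2)+(\kappa_1-\kappa_2)S_1S_2f_2 .
\end{equation}

By \eqref{eq:mom} with linear $\phi$, the fields $q_1$ and $q_2$ have the same mean $p\in\mathbb{C}^3$. In particular $\langle q,e\rangle=0$. Moreover,
\[
|\langle S_1S_2f_2,e\rangle|\geq\Lambda^{-2}-3\eta\Lambda^2\geq\frac1{2\Lambda^2},\qquad
|p|\geq|\kappa_1|\,|\langle S_1f_1,e\rangle|\geq\frac{|\kappa_1|}{2\Lambda}.
\]
Pairing \eqref{eq:q} with $e$ gives $|\kappa_1-\kappa_2|\leq2\Lambda^3|\kappa_1|\eta|h|$. Inserting this in \eqref{eq:q}, we find
\begin{equation}\label{eq:qbound}
\|q\|\leq3\Lambda^5|\kappa_1|\eta|h|\leq6\Lambda^6\eta\,|p||h| .
\end{equation}

Finally, the matrix $A:=\bar p\,h^T+h\,\bar p^T-\frac23(\bar p\cdot h)I$ is symmetric and trace-free, with norm at most $3|p||h|$. Taking $\phi=\frac12\Bx\cdot A\Bx$ in \eqref{eq:mom} shows that $p\cdot Ah$ is the mean of $q\cdot A\By$ over $\By\in\Omega$. As $|\By|<1$, it follows from \eqref{eq:qbound} that
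\[
|p|^2|h|^2+\tfrac13|p\cdot h|^2=p\cdot Ah\leq3|p||h|\,\|q\|\leq18\Lambda^6\eta\,|p|^2|h|^2 .
\]
Since $p\neq0$ and $18\Lambda^6\eta<1$, we conclude that $h=0$.
\end{proof}

\begin{cor}\label{co:uniform}
Fix the centres and materials of the first configuration. Let $\bH_0^{(0)}$ be its steady field without anomalies, generated by the core current $\bJ_0^{(0)}$. Suppose that $\bH_0^{(0)}(\Bz_l^{(1)})\neq0$ for all $l$, and that the steady core current $\bJ_1^{(0)}$ with anomalies equals $\bJ_0^{(0)}$, or tends to it in $L^2$ as $\delta\to0$. Then there is $\delta_0>0$ with the following property. For $\delta<\delta_0$, condition \eqref{eq:data} implies the equality of all centres and permeabilities, for every second configuration with $\mu_l^{(2)}\in[\Lambda^{-1},\Lambda]$.
\end{cor}

\begin{proof}
Enlarge $\Lambda$ so that the same bounds hold for the $\mu_l^{(1)}$. By \eqref{eq:H0}, the difference $\bW:=\bH_1^{(0)}-\bH_0^{(0)}$ satisfies
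\[
\bW+\Pi[(\mu^{(1)}-1)\bW]=\nabla\times\Vcal_0[\bJ_1^{(0)}-\bJ_0^{(0)}]-\Pi[(\mu^{(1)}-1)\chi(\Sigma_s)\bH_0^{(0)}].
\]
The right-hand side tends to zero in $L^2(\Sigma)$ as $\delta\to0$. By Lemma~\ref{le:static} so does $\bW$, and hence so does $\bM_1$, for each $l$. Thus the harmonic field $\bF_1-\bH_0^{(0)}=\bW+\Pi[\bM_1]$ tends to zero in $L^2(B(\Bz,r))$, and therefore in $C^1(\overline B(\Bz,r/2))$. So \eqref{eq:small} holds for all small $\delta$.
\end{proof}

\section{Concluding remark}

The uniqueness results of \cite{DLL} follow from Lemma~\ref{le:static} and the identity \eqref{eq:energy}. The first shows that the permittivities and conductivities of the anomalies disappear from the steady equations. The second shows that a nonzero steady field detects every isolated anomaly and determines its permeability. The counting of the anomalies and their localization within $2\delta$ do not even use their common shape. We do not know whether the uniform threshold of Corollary~\ref{co:uniform}, which goes beyond the fixed-centre argument of \cite{DLL}, persists when a centre is a zero of the background field.

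\end{document}
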